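\documentclass{birkjour}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\renewcommand{\div}{{\rm div}\,}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}

\title[Endpoint estimates for the Keller-Segel equation]
{Endpoint integrability estimates with optimal exponents for the Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a general velocity field $b\in L^\infty_tL^d_x$, solutions of $\partial_t u+\div(bu)=\Delta u$ can become unbounded. We show that when $d\geq3$ and $b$ is the Newtonian attraction generated by $u\geq0$, a bound $\|b\|_{L^\infty_tL^d_x}\leq K$ implies $t\|u(t)\|_\infty\leq\exp(K^{d+o(1)})$ as $K\to\infty$. No symmetry or smallness is assumed, and the exponent $d$ is optimal. Consequently, as any blow-up time $T$ is approached, the running maxima of the critical norms $\|b\|_{L^d}$ and $\|u\|_{L^{d/2}}$ grow at least like $|\log(T-t)|^{1/d-o(1)}$ and $|\log(T-t)|^{2/d-o(1)}$.
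\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $d\geq 3$. This paper is about nonnegative solutions $u=u(t,x)$ of
\begin{equation}\label{e:PDE}
\partial_t u+\div(bu)=\Delta u \qquad\text{in $(0,T)\times\R^d$}
\end{equation}
which generate their own velocity field through the law
\begin{equation}\label{e:law}
b=\nabla N*u\,,\qquad N(x)=\frac{|x|^{2-d}}{(d-2)\sigma}\,,
\end{equation}
where $\sigma$ is the area of the unit sphere. Thus $b$ is a gradient and $\div b=-u$. This is the parabolic-elliptic Keller-Segel equation. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.

\medskip

If $b$ is regarded as given, the classical theory~\cite{LSU} yields integrability estimates for $u$ when $b\in L^r_tL^q_x$ with $2/r+d/q\leq1$ and $q>d$. Bianchini, Colombo, Crippa and Spinolo~\cite{BCCS} showed that this range is optimal. At the endpoint $r=\infty$, $q=d$ they exhibit a radial (hence gradient) field and a positive solution which becomes unbounded in finite time.

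For the nonlinear problem this endpoint is the natural case to understand. Indeed, \eqref{e:PDE}--\eqref{e:law} is preserved by
\begin{equation}\label{e:scaling}
u_\lambda(t,x)=\lambda^2u(\lambda^2t,\lambda x)\,,\qquad b_\lambda(t,x)=\lambda b(\lambda^2t,\lambda x)\,,
\end{equation}
and the invariant Lebesgue norms at a fixed time are $\|b\|_d$ and $\|u\|_{d/2}$. They satisfy $\|b\|_d\leq C\|u\|_{d/2}$ by the Hardy-Littlewood-Sobolev inequality. One would like to know whether they control the solution, and how fast they have to grow at a singularity.

\medskip

Solutions are global if $\|u_0\|_{d/2}$ is small, and can blow up otherwise~\cite{CPZ,CCE}. Equi-integrability of $u^{d/2}$ is a known substitute for smallness (see~\cite{Cao} for the fully parabolic system), and precise asymptotics are available for radially decreasing solutions~\cite{SW}. We are not aware of an earlier lower bound on the growth rate of the critical norms for general solutions. For the Navier-Stokes equations, the endpoint regularity criterion is the theorem of Escauriaza, Seregin and \v Sver\'ak~\cite{ESS}. Tao~\cite{Tao} made it quantitative with a triple exponential bound, and a double exponential bound is given in~\cite{DE}. For the supercritical semilinear heat equation see~\cite{MT}. Self-similar behaviour suggests that in such problems the best one can hope for is a single exponential.

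\medskip

We prove a single exponential bound for~\eqref{e:PDE}--\eqref{e:law}, with the {\em optimal power} in the exponent. Setting $K=e+\sup_{s\leq t}\|b(s)\|_d$, it reads
\begin{equation}\label{e:intro}
t\,\|u(t)\|_\infty\leq\exp\Big(C\,\|b(t)\|_d^d\,(\log K)^{d^2}\Big)\,,\qquad\text{with $C=C(d)$.}
\end{equation}
The past of the solution enters only through the logarithmic factor. In~\S\ref{s:main} we state this estimate, its analogue for $\|u\|_{d/2}$, and the resulting blow-up rates. We reduce all of them to a regularity criterion which requires the local mass to be small at one time and one scale.

The difficulty is that, for $d\geq3$, a small mass can form clusters whose critical norm is arbitrarily large. In~\S\ref{s:static} we show that, when the local mass is small, the attraction energy of such clusters is controlled by the dissipation of the free energy. In~\S\ref{s:dynamic} we deduce that the mass distribution follows the heat equation up to a small error, and this proves the criterion. Finally, in~\S\ref{s:example} we give a solution which shows that the power $d$ of $\|b(t)\|_d$ in~\eqref{e:intro} cannot be lowered.

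\medskip

Two of the tools have precedents. The identity in Step~2 of~\S\ref{s:static} is a version with source of the monotonicity formula for stationary solutions of $-\Delta v=e^v$, see~\cite{DaLio}. The idea of bounding the attraction energy by a sublinear power of the dissipation is due to Winkler~\cite{Win}, who used it to prove blow-up of radial solutions.

\section{The endpoint estimate}\label{s:main}

We always take $u_0\in L^1\cap L^\infty(\R^d)$, nonnegative and not identically zero. We recall some standard facts. There is a unique maximal solution
$$
u\in C([0,T);L^1(\R^d))\cap L^\infty_{\rm loc}([0,T);L^\infty(\R^d))\,.
$$
On compact subintervals of $(0,T)$ it is smooth and positive, all derivatives of $u$ and $b$ are bounded, and the Gaussian lower bound gives $|\log u|\leq C(1+|x|^2)$. Moreover $|\nabla u|^2\leq2u\|D^2u\|_\infty$. These properties justify the weighted integrations by parts below. Since $\partial_tu+b\cdot\nabla u=\Delta u+u^2$, the maximum principle gives
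\begin{equation}\label{e:ode}
\|u(t)\|_\infty\geq\frac1{T-t}\qquad\text{if $T<\infty$.}
\end{equation}
From now on, and until~\S\ref{s:example}, the positive constants $C$ and $c$ depend on $d$ only.

\begin{thm}\label{t:main}
Let $u$ solve~\eqref{e:PDE}--\eqref{e:law}, let $0<t<T$, and set $K=e+\sup_{0\leq s\leq t}\|b(s)\|_d$. Then
\begin{align}
t\,\|u(t)\|_\infty&\leq\exp\Big(C\,\|b(t)\|_d^{d}\,(\log K)^{d^2}\Big)\,,\label{e:mainb}\\
t\,\|u(t)\|_\infty&\leq\exp\Big(C\,\|u(t)\|_{d/2}^{d/2}\,(\log K)^{d^2/2}\Big)\,.\label{e:mainu}
\end{align}
\end{thm}

\begin{cor}\label{c:rate}
Suppose that $T<\infty$ and write $\ell=|\log(T-t)|$. For $t$ close enough to $T$ we have
$$
\sup_{s\leq t}\int_{\R^d}|b(s)|^d\,dx\geq\frac{c\,\ell}{(\log\ell)^{d^2}}\,,\qquad
\sup_{s\leq t}\int_{\R^d}u(s)^{d/2}\,dx\geq\frac{c\,\ell}{(\log\ell)^{d^2/2}}\,.
$$
\end{cor}

\begin{rem}
The powers $d$ and $d/2$ of the norms in Theorem~\ref{t:main} are optimal, by Theorem~\ref{t:example}. We do not know whether the factors containing $\log K$ can be removed.
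\end{rem}

We measure the local mass by the following quantities, which are invariant under~\eqref{e:scaling}:
$$
\Theta(t,x,r)=r^{2-d}\int_{B_r(x)}u(t,y)\,dy\,,\qquad
\Theta_*(t,r)=\sup_{R\geq r,\ x\in\R^d}\Big(\frac rR\Big)^{1/2}\Theta(t,x,R)\,.
$$
Testing $u=-\div b$ with a cutoff function gives
\begin{equation}\label{e:gauss}
\Theta(t,x,r)\leq Cr^{1-d}\int_{B_{2r}(x)}|b(t)|\,dy\leq C\|b(t)\|_{L^d(B_{2r}(x))}\,.
\end{equation}
Theorem~\ref{t:main} follows from the next criterion, which is proved in~\S\ref{s:dynamic}.

\begin{lem}\label{l:scale}
There is $c_*=c_*(d)>0$ with the following property. Let $u$, $t$, $K$ be as in Theorem~\ref{t:main} and let $0<r\leq\sqrt t$. Then
$$
\Theta_*(t,r)\leq c_*(\log K)^{-d}\qquad\Longrightarrow\qquad\|u(t)\|_\infty\leq r^{-2}\,.
$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $r_k=2^{-k}\sqrt t$ and $\theta_k=\sup_x\Theta(t,x,r_k)$ for $k\in\mathbb Z$. Given $g\geq0$, let $a_k(g)$ be the supremum of its averages over balls of radius $r_k$. We have $a_k(g)\leq g^{**}(|B_{r_k}|)$, where $g^{**}(s)$ is the average over $(0,s)$ of the decreasing rearrangement of $g$. For $p\in\{d/2,d\}$, Hardy's inequality gives
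$$
\sum_kr_k^d\,a_k(g)^p\leq C\int_0^\infty g^{**}(s)^p\,ds\leq C\|g\|_p^p\,.
$$
Now $\theta_k\leq Cr_k^2a_k(u(t))$, and $\theta_k\leq Cr_ka_{k-1}(|b(t)|)$ by~\eqref{e:gauss}. Since also $\Theta_*(t,r_k)^p\leq C\sum_{j\leq k}2^{-(k-j)p/2}\theta_j^p$, we obtain
\begin{equation}\label{e:sum}
\sum_k\Theta_*(t,r_k)^d\leq C\|b(t)\|_d^d\,,\qquad
\sum_k\Theta_*(t,r_k)^{d/2}\leq C\|u(t)\|_{d/2}^{d/2}\,.
\end{equation}
There are at least $\log_4(t\|u(t)\|_\infty)$ indices $k\geq0$ with $r_k^{-2}<\|u(t)\|_\infty$. For each of them, $\Theta_*(t,r_k)>c_*(\log K)^{-d}$ by Lemma~\ref{l:scale}. Inserting this in~\eqref{e:sum} proves~\eqref{e:mainb} and~\eqref{e:mainu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rate}]
By~\eqref{e:ode}, $\log(t\|u(t)\|_\infty)\geq\ell/2$ for $t$ close to $T$. In either inequality we may assume that the left hand side is at most $\ell$. Then $\log K\leq C\log\ell$, and Theorem~\ref{t:main} gives the claim.
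\end{proof}

\section{Estimates at a fixed time}\label{s:static}

Here the time is a fixed point of $(0,T)$ and is dropped from the notation. We suppose that $\Theta_*(1)\leq\eps\leq1/e$, that is,
\begin{equation}\label{e:H}
\int_{B_R(x)}u\,dy\leq\eps R^{d-3/2}\qquad\text{for all $x\in\R^d$ and $R\geq1$.}
\end{equation}
Let $G=\zeta N$, where $\zeta\in C^\infty_c(B_1)$ is radial, $0\leq\zeta\leq1$, and $\zeta=1$ on $B_{1/2}$. Define
$$
V=G*u\geq0\,,\qquad h=b-\nabla V\,,\qquad P(x)=\int_0^1\Theta(x,\rho)\,\frac{d\rho}\rho\,.
$$
By Fubini's theorem, for $0\leq r\leq1$,
\begin{equation}\label{e:fubini}
\int_{B_1(x)}\frac{u(y)\,dy}{\max(r,|x-y|)^{d-2}}=\Theta(x,1)+(d-2)\int_r^1\Theta(x,\rho)\,\frac{d\rho}\rho\,.
\end{equation}
This identity, the bound $|\nabla(N-G)|\leq C(1+|x|)^{1-d}$ and~\eqref{e:H} imply
\begin{equation}\label{e:VP}
|P-\sigma V|\leq C\eps\,,\qquad|h|\leq C\eps\,.
\end{equation}
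The local chemical potential and the flux are
$$
\mu=\log u-V\,,\qquad J=ub-\nabla u=u\,(h-\nabla\mu)\,.
$$

We localize with the weight $\chi(x)=\exp(-\sqrt{1+|x-z|^2})$, where $z\in\R^d$ is arbitrary. It satisfies $|\nabla\chi|\leq\chi$, and $\chi(x)\leq C\chi(y)$ if $|x-y|\leq10$. Set
$$
\cE=\int\chi|b|^2\,,\quad\cW=\int\chi uV\,,\quad\cA=\int\chi uP^2\,,\quad\cD=\eps+\int\chi u|\nabla\mu|^2\,.
$$
From~\eqref{e:H} and~\eqref{e:VP} we get
\begin{equation}\label{e:J}
\int\chi u\leq C\eps\,,\qquad\int\chi\frac{|J|^2}u\leq C\cD\,,\qquad\int\chi|J|\leq C\sqrt{\eps\cD}\,.
\end{equation}

\begin{lem}\label{l:static}
There is $\eps_0=\eps_0(d)>0$ such that, if~\eqref{e:H} holds with $\eps\leq\eps_0$, then
\begin{equation}\label{e:S1}
\cE+\cW+\int\chi u\log(1+u)\leq C\eps^{1/d}\sqrt{\eps\cD}\,.
\end{equation}
If moreover $K\geq\max(e,\|b\|_d)$ and $n=\log(K/\eps)$, then
\begin{equation}\label{e:S2}
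\cA+\int\chi u\log^2(1+u)\leq C\eps+Cn^2\eps^{2/d}\cD\,.
\end{equation}
\end{lem}

\begin{proof}
\noindent{\bf Step 1: Field energy and entropy.}
Since $u=-\div b$,
$$
\cW=\int\chi\,b\cdot(b-h)+\int Vb\cdot\nabla\chi\geq\frac12\cE-\int\chi\,(|h|^2+V^2)\,.
$$
We have $G*G\leq C|x|^{2-d}\ind_{B_2}$, so that by~\eqref{e:fubini} and~\eqref{e:VP}
$$
\int\chi V^2\leq C\int\chi u\,(G*G*u)\leq C(\cW+\eps^2)\,.
$$
Therefore
\begin{equation}\label{e:EW}
\cE\leq C(\cW+\eps^2)\,.
\end{equation}
In the opposite direction, every ball $B$ satisfies
\begin{equation}\label{e:self}
\int_B\int_BN(x-y)u(x)u(y)\,dx\,dy\leq C\int_{2B}|b|^2\,.
\end{equation}
Indeed, let $\psi=N*(u\ind_B)$ and let $\phi$ be a cutoff between $B$ and $2B$. The left hand side equals $\|\nabla\psi\|_2^2$. It is also at most $\int u\phi\psi=\int b\cdot\nabla(\phi\psi)$, and $\|\nabla(\phi\psi)\|_2\leq C\|\nabla\psi\|_2$ by Sobolev's inequality.

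Next, let $f=e^\mu=ue^{-V}\leq u$. On a unit cube $Q$ the Gagliardo-Nirenberg inequality gives
$$
\int_Qf^{1+2/d}\leq C\Big(\int_Qf\Big)^{2/d}\int_Q\big(|\nabla\sqrt f|^2+f\big)\leq C\eps^{2/d}\int_Qu\,(|\nabla\mu|^2+1)\,.
$$
Summing over cubes, $\int\chi f^{1+2/d}\leq C\eps^{2/d}\cD$. By the Cauchy-Schwarz inequality, $\int\chi f^{1+1/d}\leq C\eps^{1/d}\sqrt{\eps\cD}$. For $s,V\geq0$ and $j=1,2$ we also have
$$
\log^j(1+s)\leq CV^j+Cs^{1/d}e^{-(1+1/d)V}\,.
$$
This is clear if $\log(1+s)\leq(2d+2)V$. Otherwise $e^{(1+1/d)V}\leq(1+s)^{1/(2d)}$, and we use $(1+s)^{1/(2d)}\log^j(1+s)\leq Cs^{1/d}$. Choosing $s=u/a$ with $a>0$ we conclude that
\begin{equation}\label{e:entropy}
\int\chi u\log^j\Big(1+\frac ua\Big)\leq C\int\chi uV^j+C\Big(\frac\eps a\Big)^{1/d}\sqrt{\eps\cD}\,,\qquad j=1,2\,.
\end{equation}

\medskip

\noindent{\bf Step 2: A monotonicity formula.}
Because $b$ is a gradient, the tensor
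\begin{equation}\label{e:stress}
S=b\otimes b-\tfrac12|b|^2I\qquad\text{satisfies}\qquad\div S=-ub\,.
\end{equation}
Hence $\div(S+uI)=-J$. Given $0<r\leq1$, we test this identity with the Lipschitz field $X(y)=(\max(r,|y|)^{2-d}-1)_+\,y$. The result is
$$
\begin{aligned}
\frac{d-2}2\,r^{2-d}\int_{B_r}|b|^2&+(d-2)\int_{B_1\setminus B_r}\frac{(b\cdot y)^2}{|y|^d}\\
&=\frac{d-2}2\int_{B_1}|b|^2+\int u\,\div X-\int J\cdot X\,.
\end{aligned}
$$
We have $\div X\leq d\max(r,|y|)^{2-d}$ in $B_1$. The flux of $b$ through $\partial B_\rho$ equals $-\rho^{d-2}\Theta(0,\rho)$, so the Cauchy-Schwarz inequality on spheres gives
$$
\int_{B_1\setminus B_r}\frac{(b\cdot y)^2}{|y|^d}\geq\frac1\sigma\int_r^1\Theta(0,\rho)^2\,\frac{d\rho}\rho\,.
$$
Using~\eqref{e:fubini} and translating, we find for every $x$
\begin{equation}\label{e:mono}
\begin{aligned}
&r^{2-d}\int_{B_r(x)}|b|^2+\int_r^1\Theta(x,\rho)^2\,\frac{d\rho}\rho\\
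&\leq C\bigg[\eps+\int_{B_1(x)}|b|^2+\int_r^1\Theta(x,\rho)\,\frac{d\rho}\rho+\int_{B_1(x)}\frac{|J(y)|\,dy}{\max(r,|x-y|)^{d-3}}\bigg]\,.
\end{aligned}
\end{equation}

\medskip

\noindent{\bf Step 3: Covering the clusters.}
Fix a threshold $\eta$ with $4^d\eps\leq\eta\leq1$. Let $Z$ be the set of all $x$ such that $\Theta(x,r)>\eta$ for some $r\leq1$. For $x\in Z$ let $r(x)$ be the largest $r\leq1$ with $\Theta(x,r)=\eta$. By Besicovitch's theorem, $Z$ is covered by countably many balls $B_i=B_{r_i}(x_i)$, with $r_i=r(x_i)$ and with overlap bounded by $C$. They satisfy
\begin{equation}\label{e:stop}
r_i^{d-2}=\frac1\eta\int_{B_i}u\,,\qquad r_i\leq\frac14\,,\qquad\Theta(x_i,\rho)\leq\eta\quad\text{for $r_i\leq\rho\leq4$.}
\end{equation}
In particular
\begin{equation}\label{e:near}
\Theta(x,\rho)\leq2^d\eta\qquad\text{for $x\in B_i$ and $r_i\leq\rho\leq2$.}
\end{equation}
We also have a packing bound. For $y\in\R^d$ and $\rho\leq1$,
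\begin{equation}\label{e:pack}
\sum_{i:\ \max(r_i,|x_i-y|)\leq\rho}r_i^{d-2}\leq C\min\Big(\rho^{d-2},\frac\eps\eta\Big)\,.
\end{equation}
To see this, pick an index $j$ in the sum. All the balls in the sum lie in $B_{3\rho}(x_j)$, whose mass is at most $C\min(\eta\rho^{d-2},\eps)$ by~\eqref{e:stop} and~\eqref{e:H}.

For $x\in B_i$ we split the integral defining $P(x)$ at $\rho=r_i$. The outer part is handled by~\eqref{e:near}. The inner part is at most $C\int_{2B_i}N(x-y)u(y)\,dy$. By~\eqref{e:VP} and~\eqref{e:self},
\begin{equation}\label{e:split}
\cW\leq C\eps^2+C\int\chi u\int_0^1\min(\Theta,\eta)\,\frac{d\rho}\rho\,dx+C\sum_i\chi(x_i)\int_{4B_i}|b|^2\,,
\end{equation}
where $\Theta=\Theta(x,\rho)$. We estimate the last sum by~\eqref{e:mono} with $x=x_i$ and $r=4r_i$, and treat the terms in the bracket separately.

\noindent{\it The first two terms.} By~\eqref{e:stop}, and by~\eqref{e:pack} with $\rho=1$, they contribute at most $C(\eps/\eta)(\eps+\cE)$.

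\noindent{\it The third term.} If $x\in B_i$ and $\rho\geq r_i$, then $\Theta(x_i,\rho)\leq C\Theta(x,2\rho)$. By~\eqref{e:stop} and~\eqref{e:near} this term contributes at most
$$
C\int\chi u\int_0^2\frac\Theta\eta\,\ind_{\{\Theta\leq2^d\eta\}}\,\frac{d\rho}\rho\,dx\,.
$$

\noindent{\it The fourth term.} The right hand side of~\eqref{e:pack} is at most $C\rho^{d-3+2/d}(\eps/\eta)^{1/d}$. Summing over dyadic $\rho\leq1$ we get, for every $y$,
$$
\sum_{i:\ |x_i-y|\leq1}\frac{r_i^{d-2}}{\max(r_i,|x_i-y|)^{d-3}}\leq C\Big(\frac\eps\eta\Big)^{1/d}\,.
$$
By~\eqref{e:J} this term contributes at most $C(\eps/\eta)^{1/d}\sqrt{\eps\cD}$.

We insert these bounds in~\eqref{e:split}, and use~\eqref{e:EW} and $\eps\leq\cD$. This gives
\begin{equation}\label{e:eta}
\cW\leq C\frac\eps\eta\cW+C\Big(\frac\eps\eta\Big)^{1/d}\sqrt{\eps\cD}+C\int\chi u\int_0^2\Phi_\eta(\Theta)\,\frac{d\rho}\rho\,dx\,,
\end{equation}
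where $\Phi_\eta(\theta)=\min(\theta,\eta)+(\theta/\eta)\ind_{\{\theta\leq2^d\eta\}}$ and $C$ does not depend on $\eta$.

\medskip

\noindent{\bf Step 4: Averaging over the threshold.}
The last term of~\eqref{e:eta} has no small factor, but we gain one by averaging in $\eta$. Let $L$ be a positive integer and let $a=2^{-L}$. Summing geometric series,
$$
\frac1L\sum_{j=1}^L\Phi_{2^{-j}}(\theta)\leq\frac CL\min\Big(1,\frac\theta a\Big)\,.
$$
Let $Mu$ be the centered maximal function of $u$ over radii at most $2$. Since $\Theta(x,\rho)\leq C\rho^2Mu(x)$,
$$
\int_0^2\min\Big(1,\frac\Theta a\Big)\frac{d\rho}\rho\leq C\log\Big(1+\frac{Mu}a\Big)\,.
$$
The weak type inequality, which holds with the weight $\chi$, gives
$$
\int_{\{Mu>s\}}\chi u\leq\int_{\{u>s/2\}}\chi u+\frac s2\int_{\{Mu>s\}}\chi\leq C\int_{\{u>s/2\}}\chi u\,.
$$
We integrate this against $ds/(a+s)$ and apply~\eqref{e:entropy}, to find
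$$
\int\chi u\log\Big(1+\frac{Mu}a\Big)\leq C\int\chi u\log\Big(1+\frac ua\Big)\leq C\cW+C\Big(\frac\eps a\Big)^{1/d}\sqrt{\eps\cD}\,.
$$
If $4^d\eps\leq a$, the average of~\eqref{e:eta} over $\eta=2^{-1},\dots,2^{-L}$ therefore yields
$$
\cW\leq C\Big(\frac1L+\frac\eps a\Big)\cW+C\Big(\frac\eps a\Big)^{1/d}\sqrt{\eps\cD}\,,
$$
with $C$ independent of $L$. We fix $L$ large and then $\eps_0$ small, so that the first term on the right can be absorbed. Together with~\eqref{e:EW} and~\eqref{e:entropy}, this proves~\eqref{e:S1}.

\medskip

\noindent{\bf Step 5: Proof of~\eqref{e:S2}.}
For $\rho\leq1$, partition $\R^d$ into cubes $Q$ of side $\rho$. By~\eqref{e:gauss}, both $\rho^{2-d}\int_Qu$ and $\sup_Q\Theta(\cdot,\rho)$ are at most $C\|b\|_{L^d(Q^*)}$, where $Q^*$ is a fixed dilate of $Q$. Hence $\int u\,\Theta(\cdot,\rho)^{d-1}\leq C\rho^{d-2}K^d$. As $d-1\geq2$, H\"older's inequality gives
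$$
\|\Theta(\cdot,\rho)\|_{L^2(\chi u\,dx)}\leq C\rho^{1/2}K^{3/2}\,.
$$
We split the integral defining $P$ at $\rho_0=\eps K^{-3}$. We use Minkowski's inequality below $\rho_0$ and the Cauchy-Schwarz inequality above it. Since $\log(1/\rho_0)\leq3n$,
\begin{equation}\label{e:depth}
\cA\leq C\eps+Cn\int\chi u\int_0^1\Theta^2\,\frac{d\rho}\rho\,dx\,.
\end{equation}
Now let $r\to0$ in~\eqref{e:mono} and integrate against $\chi u\,dx$. By H\"older's inequality and~\eqref{e:fubini},
$$
\int_{B_1(y)}\frac{u(x)\,dx}{|x-y|^{d-3}}\leq C\eps^{\frac1{d-2}}(\eps+P(y))^{\frac{d-3}{d-2}}\leq C\eps^{1/d}(1+P(y))\,.
$$
Using~\eqref{e:J} and~\eqref{e:S1} we deduce
$$
\begin{aligned}
\int\chi u\int_0^1\Theta^2\,\frac{d\rho}\rho\,dx&\leq C\Big(\eps^2+\eps\cE+\cW+\eps^{1/d}\int\chi|J|(1+P)\Big)\\
&\leq C\eps^{1/d}\sqrt{(\eps+\cA)\cD}\,.
\end{aligned}
$$
With~\eqref{e:depth} and Young's inequality, this gives the bound on $\cA$ in~\eqref{e:S2}. The other bound then follows from~\eqref{e:entropy} with $j=2$ and $a=1$.
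\end{proof}

\section{Proof of Lemma~\ref{l:scale} using the free energy}\label{s:dynamic}

By~\eqref{e:stress} the equation can be written as
\begin{equation}\label{e:divdiv}
\partial_tu-\Delta u=\div\div S\,,\qquad|S|\leq C|b|^2\,.
\end{equation}
The next lemma shows that the right hand side is negligible as long as the local mass is small. For $K\geq e$ we write
$$
\delta(\eps)=\eps^{1/d}\log(K/\eps)\,.
$$
Note that $\delta(\eps)$ is as small as we wish for all $0<\eps\leq c(\log K)^{-d}$, if $c$ is small enough.

\begin{lem}\label{l:field}
There is $\delta_0=\delta_0(d)>0$ with the following property. Let $[t_0,t_1]\subset(0,T)$ have length at most $1$. Suppose that $\|b(t)\|_d\leq K$ and $\Theta_*(t,1)\leq\eps$ on this interval, where $\eps\leq\eps_0$ and $\delta(\eps)\leq\delta_0$. Then, for every center $z$ of the weight $\chi$,
\begin{equation}\label{e:field}
\int_{t_0}^{t_1}\int\chi|b|^2\,dx\,dt\leq C\delta(\eps)\,\eps\,.
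\end{equation}
\end{lem}

\begin{proof}
Let $n=\log(K/\eps)$ and consider the localized free energy
$$
\cF=\int\chi\Big(u\log u-u-\frac12uV\Big)\,.
$$
Since $\partial_tu=-\div J$,
$$
\cF'=\int J\cdot\nabla(\chi\mu-q)\,,\qquad q(x)=\frac12\int G(x-y)\big(\chi(y)-\chi(x)\big)u(y)\,dy\,.
$$
By~\eqref{e:fubini} we have $|\nabla q|\leq C\chi(P+\eps)$. Recalling that $J=u(h-\nabla\mu)$, and using~\eqref{e:VP} and Young's inequality, we get
$$
\cF'\leq-\frac12\int\chi u|\nabla\mu|^2+C\int\chi u\,(1+\log^2u+P^2)\,.
$$
Distinguishing the cases $u\leq\eps^2$, $\eps^2<u\leq1$ and $u>1$, we see that
$$
\int\chi u|\log u|^j\leq Cn^j\eps+\int\chi u\log^j(1+u)\,,\qquad j=1,2\,.
$$
If $\delta_0$ is small enough, \eqref{e:S2} and~\eqref{e:S1} now give, respectively,
\begin{equation}\label{e:free}
\cF'\leq-\frac14\cD+Cn^2\eps\qquad\text{and}\qquad|\cF|\leq Cn\eps+C\sqrt{\eps\cD}\,.
\end{equation}
Thus $Y=\cF/\eps$ satisfies $Y'\leq-cY^2+Cn^2$. Since $Y$ is finite on all of $[t_0,t_1]$, this Riccati inequality forces
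$$
-Cn-\frac C{t_1-t}\leq Y(t)\leq Cn+\frac C{t-t_0}\,.
$$
Let $I\subset[t_0,t_1]$ be an interval of length $s$ at distance at least $s$ from both endpoints. Integrating~\eqref{e:free} gives $\int_I\cD\,dt\leq C\eps(n+1/s+n^2s)$. Hence, by~\eqref{e:S1} and the Cauchy-Schwarz inequality,
$$
\int_I\cE\,dt\leq C\eps^{1+1/d}(1+ns)\,.
$$
The times at distance at least $\eps^2K^{-2}$ from both endpoints can be partitioned into at most $Cn$ such intervals. They contribute at most $Cn\eps^{1+1/d}$ to~\eqref{e:field}. The remaining times contribute at most $C\eps^2$, because $\cE\leq CK^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:scale}]
After rescaling and translating in time, we may assume that $r=1$, that the time in question is $0$, and that $\|b(t)\|_d\leq K$ on $(-1,0]$. In Steps~1 and~2 we suppose that
\begin{equation}\label{e:start}
\Theta_*(0,1)\leq\eps\leq c_1(\log K)^{-d}\,,
\end{equation}
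where $c_1=c_1(d)$ is small and will be fixed at the end of Step~2.

\medskip

\noindent{\bf Step 1: Smallness propagates backward in time.}
Let $A=2^{d+1}$. We claim that there is $\tau=\tau(d)\in(0,1/4)$ such that
\begin{equation}\label{e:back}
\Theta_*(t,1)\leq A\eps\qquad\text{for $-\tau\leq t\leq0$.}
\end{equation}
The function $t\mapsto\Theta_*(t,1)$ is continuous, because $u$ is continuous in $L^1$. Let $t_0\in[-\tau,0]$ be minimal such that the inequality in~\eqref{e:back} holds on $[t_0,0]$. For $R\geq1$, we test~\eqref{e:divdiv} with a cutoff between $B_R(x)$ and $B_{2R}(x)$:
$$
\int_{B_R(x)}u(t_0)\leq\int_{B_{2R}(x)}u(0)+\frac C{R^2}\int_{t_0}^0\int_{B_{2R}(x)}\big(u+|b|^2\big)\,.
$$
Cover $B_{2R}(x)$ by $CR^d$ unit balls and apply Lemma~\ref{l:field}, with $A\eps$ in place of $\eps$. The right hand side is then at most
$$
\big(2^{d-1}+C\tau+C\delta(\eps)\big)\,\eps R^{d-3/2}\,.
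$$
If $\tau$ and $c_1$ are small, this gives $\Theta_*(t_0,1)\leq2^d\eps<A\eps$. By continuity $t_0=-\tau$.

\medskip

\noindent{\bf Step 2: Smallness improves at a smaller scale.}
Let $H_s$ be the heat kernel at time $s$ and let $0<\rho\leq1$. By~\eqref{e:divdiv},
$$
H_{\rho^2}*u(0)=H_{\rho^2+\tau}*u(-\tau)+\sum_{i,j}\int_{-\tau}^0\partial_{ij}H_{\rho^2-t}*S_{ij}(t)\,dt\,.
$$
We evaluate this at the center $z$ of the weight. The first term is at most $C\eps$, by~\eqref{e:back}. In the second term $|D^2H_{\rho^2-t}(z-\cdot)|\leq C\rho^{-d-2}\chi$, and~\eqref{e:field} applies. Since $\Theta(0,z,\rho)\leq C\rho^2(H_{\rho^2}*u(0))(z)$, we find
$$
\Theta(0,z,\rho)\leq C\eps\big(\rho^2+\rho^{-d}\delta(\eps)\big)\qquad\text{for all $z\in\R^d$ and $\rho\leq1$.}
$$
Combining this with~\eqref{e:start} for radii larger than $1$, we get for $0<\lambda<1$
$$
\Theta_*(0,\lambda)\leq C\eps\big(\lambda^{1/2}+\lambda^{-d}\delta(\eps)\big)\,.
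$$
We fix $\lambda=\lambda(d)$, and then $c_1$, so small that
\begin{equation}\label{e:decay}
\Theta_*(0,\lambda)\leq\eps/2\,.
\end{equation}

\medskip

\noindent{\bf Step 3: The $L^\infty$ bound.}
Take $\eps=c_*(\log K)^{-d}$ with $c_*\leq c_1/A$. By~\eqref{e:back}, hypothesis~\eqref{e:start} holds with $A\eps$ at every time $t\in[-\tau,0]$. The bound on $\|b\|_d$ is scale invariant, so at each of these times we can iterate~\eqref{e:decay} through all the scales $\lambda^k$. It follows that
\begin{equation}\label{e:morrey}
\Theta(t,x,\rho)\leq C\eps\qquad\text{for $-\tau\leq t\leq0$, $x\in\R^d$ and $0<\rho\leq1$.}
\end{equation}
We also have $\Theta(t,x,\rho)\leq C\rho^2\|u(t)\|_\infty$. Using~\eqref{e:back} for $\rho\geq1$, we obtain
$$
|b(t,x)|\leq C\int_0^\infty\Theta(t,x,\rho)\,\frac{d\rho}{\rho^2}\leq C\sqrt{\eps\|u(t)\|_\infty}+C\eps\,.
$$
Set $U(t)=\max_{-\tau\leq t'\leq t}(t'+\tau)\|u(t')\|_\infty$ and $s=(t+\tau)/2$. By~\eqref{e:morrey}, $\|H_s*u(t-s)\|_\infty\leq C\eps/s$. Duhamel's formula for~\eqref{e:PDE} on $[t-s,t]$ then gives
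$$
\|u(t)\|_\infty\leq\frac{C\eps}s+C\sqrt s\,\Big(\sqrt{\eps U(t)/s}+\eps\Big)\frac{U(t)}s\,.
$$
Therefore $U\leq C\eps+C(\sqrt{\eps U}+\eps)U$ on $[-\tau,0]$. The function $U$ is continuous and $U(-\tau)=0$, so $U(0)\leq C\eps$ if $c_*$ is small. Decreasing $c_*$ once more, we conclude that $\|u(0)\|_\infty\leq1$.
\end{proof}

\section{An example: logarithmic growth of the critical norms}\label{s:example}

It remains to check that the exponents in Theorem~\ref{t:main} are optimal. The model is the self-similar solution of~\cite{BCKSV}, whose velocity field is
$$
b(t,x)=-\frac{4x}{2(d-2)(T-t)+|x|^2}\,.
$$
For this solution the integrals of $|b|^d$ and $u^{d/2}$ over $B_1$ grow exactly like $|\log(T-t)|$, but the integrals over $\R^d$ diverge. We obtain an example with finite mass by combining two known radial techniques: the blow-up argument of~\cite{BZ} and the maximum principle of~\cite{SW}. In this section constants may depend on the datum.

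\begin{thm}\label{t:example}
For every $d\geq3$ there is a smooth positive $u_0\in L^1\cap L^\infty(\R^d)$ whose solution blows up at a finite time $T$ and satisfies
\begin{equation}\label{e:upper}
\|b(t)\|_d^d+\|u(t)\|_{d/2}^{d/2}\leq C\log\big(e+\|u(t)\|_\infty\big)\qquad\text{for $0\leq t<T$.}
\end{equation}
In particular, \eqref{e:mainb} and~\eqref{e:mainu} become false if the powers $d$ and $d/2$ of the norms are lowered, even if the powers of $\log K$ are increased.
\end{thm}

\begin{proof}
For a radial solution write $r=|x|$, $m(t,r)=\int_{B_r}u$ and $w=m/(\sigma r^d)$. Then $b=-xw$, $u=r\partial_rw+dw$, and
\begin{equation}\label{e:w}
\partial_tw=\partial_{rr}w+\frac{d+1}r\partial_rw+rw\,\partial_rw+dw^2\,.
\end{equation}
For $R$ large we take
$$
w(0,r)=\frac4{1+r^2}\Big(1+\frac{r^2}{R^2}\Big)^{-\frac{d-2}2}\,.
$$
The corresponding $u_0$ is smooth, positive, bounded and integrable.

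\medskip

\noindent{\bf Step 1: Blow-up.}
Suppose that $T>R$. Let $s=R-t$ and
$$
F(t)=\int_{\R^d}H_s\,u(t)\,dx=\int_0^\infty\frac{r}{2s}\,H_s\,m\,dr\,.
$$
An integration by parts and the Cauchy-Schwarz inequality give
$$
F'=\frac1{4s\sigma}\int_0^\infty m^2r^{2-d}H_s\Big(\frac{d-2}r+\frac r{2s}\Big)dr\geq\frac{F^2}{2\kappa}\,,
$$
where
$$
\kappa=\int_{\R^d}\frac{|x|^2H_1(x)}{|x|^2+2(d-2)}\,dx<1\,.
$$
Since $F$ is bounded on $[0,R)$, we must have $RF(0)\leq2\kappa$. On the other hand,
$$
RF(0)=\frac12\int_{\R^d}H_R\,|x|^2\,w(0,|x|)\,dx\longrightarrow2\qquad\text{as $R\to\infty$.}
$$
Hence $T\leq R$ when $R$ is large enough.

\medskip

\noindent{\bf Step 2: Pointwise bounds.}
By~\eqref{e:w}, the function $g=r^{-1}\partial_rw+w^2/2$ solves
$$
\partial_tg=\partial_{rr}g+\frac{d+3}r\partial_rg+rw\,\partial_rg+2dw\,g\,.
$$
This is a linear parabolic equation in $\R^{d+4}$. Its coefficients, and $g$ itself, are bounded on compact subintervals of $[0,T)$. The inequality $g\leq0$ is equivalent to $\partial_r(1/w)\geq r/2$. It holds at $t=0$, so it holds for all $t<T$. It follows that $w\leq4/r^2$ and $u\leq dw$. Thus
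$$
u\leq\min\big(\|u(t)\|_\infty,\,4d\,r^{-2}\big)\,,\qquad|b|\leq C\min\big(r\|u(t)\|_\infty,\,r^{-1},\,r^{1-d}\big)\,.
$$
Integrating, and using the conservation of mass to bound $\int_{\{r>1\}}u^{d/2}$, we obtain~\eqref{e:upper}.

Finally, choose times $t_k\uparrow T$ with $\|u(t_k)\|_\infty=\sup_{s\leq t_k}\|u(s)\|_\infty$, and let $\ell_k=\log\|u(t_k)\|_\infty\to\infty$. At these times~\eqref{e:upper} gives $\|b\|_d\leq C\ell_k^{1/d}$, $\|u\|_{d/2}\leq C\ell_k^{2/d}$ and $\log K\leq C\log\ell_k$. Either estimate of Theorem~\ref{t:main} with a smaller power of the norm would then give $\ell_k=o(\ell_k)$, which is impossible.
\end{proof}

\end{document}
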